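# Sharp Error Estimates for the Darcy–Brinkman Model of Fractures in Porous Media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stokes flow in an open fracture of width $\epsilon$, coupled to Darcy flow in a porous medium, is known to converge to a Darcy–Brinkman system. We determine the error of this reduction. For bounded measurable coefficients it is equivalent, up to $O(\epsilon)$, to the $L^2$-modulus of continuity of the exchange flux. For a moderately regular entry resistance it is $O(\epsilon^{1/2})$ in the fracture and $O(\epsilon)$ in the porous medium. Both orders are optimal, and the exact asymptotic constant is an integral over the fracture tip. The fracture may be curved and of variable aperture, and its tip need only be Lipschitz.

## 1. Introduction

A saturated porous medium $\Omega_1$ exchanges fluid, across an interface $\Gamma$, with an open channel of width of order $\epsilon$. For a flat channel of constant width, Morales and Showalter [14] proved that the rescaled Darcy–Stokes solutions converge strongly as $\epsilon\to0$. The limit is Darcy flow in $\Omega_1$ coupled with Brinkman flow on $\Gamma$. Morales [13] extended the limit analysis to the channel between a $C^2$ graph and its vertical translate. These results are qualitative, and our purpose is to find the size of the error.

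Related reduced models have been derived by averaging [11, 16, 17], and rigorous limits for fractures governed by Darcy's law are given in [8]. For diffusion models, error estimates in the fracture width were obtained by Fourier analysis in [5]. Miura [12] proved difference estimates for viscous flow in thin layers around closed surfaces, where there is neither a tip nor fluid exchange. We know of no convergence rate for the limit of [14].

The error is governed by the limiting *exchange flux* $g$, the normal Darcy velocity on $\Gamma$. We prove the following, for arbitrary $L^2$ data and bounded measurable permeability.

* If the entry resistance $\alpha$ is merely bounded, the full error is equivalent, up to $O(\epsilon)$, to the $L^2$-modulus of continuity of $g$ at scale $\epsilon$ (Theorem 12). This contains the strong convergence of [14]. In this generality the convergence can be arbitrarily slow (Proposition 19).
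* If $\alpha\in C^{0,\lambda}$ and $\sigma=\min\{\lambda,\frac12\}$, the full error is $O(\epsilon^{\sigma})$, and the error in the energy norm of the porous medium is $O(\epsilon^{2\sigma})$ (Theorem 15). In the setting of [14], neither exponent can be improved, for any $\lambda$ (Proposition 19).
* If $\lambda>\frac12$, the dissipation of the error is $\epsilon\int_{\partial\Gamma}\kappa\,g^2+o(\epsilon)$, where $\kappa>0$ is given by a Stokes problem in a half-strip. In the flat case we also identify the first-order correction to the model (Theorem 18).

We treat both the stress law used in [14] and the symmetric one, so the assumption made there that the velocity is curl-free on the interface is not needed.

Several ideas are borrowed. An energy estimate of order $\epsilon^{1/2}$ followed by duality is a familiar scheme. Niu and Shen [15] use it for fourth-order singular perturbations whose limit is in $H^2$. That regularity is unavailable here, and we replace it by a Rellich identity, in the manner of Dahlberg, Kenig and Verchota [3]. The identity is applied to an analogue of the effective viscous flux of compressible flow [7].

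### Notation

Let $N\ge2$ and $d=N-1$. Let $\Sigma\subset\mathbb R^N$ be the graph of a smooth function on $\mathbb R^d$, with upward unit normal $n$ and shape operator $\mathsf K=\nabla n$. The interface $\Gamma$ is the part of $\Sigma$ above a bounded Lipschitz domain, with which we identify it when coordinates are needed. The distance to the *tip* $\partial\Gamma$ is $\delta$, and $\nu$ is the outward conormal. For $N=2$, integrals over $\partial\Gamma$ are sums over two points.

The porous medium $\Omega_1$ is a bounded Lipschitz domain below $\Sigma$, with $\Gamma\subset\partial\Omega_1$. Given a smooth *aperture* $a>0$ on $\Sigma$, the channel and its reference domain are
$$\Omega_2^\epsilon=\{y+tn(y):y\in\Gamma,\ 0<t<\epsilon a(y)\},\qquad \Omega_2=\Gamma\times(0,1),\qquad t=\epsilon a(y)z .$$
The *flat case* is $\Sigma=\mathbb R^d\times\{0\}$, $a=1$.

On $\Gamma$ and $\Omega_2$, the symbols $\nabla,\operatorname{div},\Delta$ denote the covariant operators of $\Sigma$, acting in $y$. Euclidean operators in the channel carry the subscript $x$. A bar denotes the average in $z$, and $w(0)$ is the trace of $w$ at $z=0$. We write $\|\cdot\|$ and $\|\cdot\|_1$ for the $L^2$ and $H^1$ norms on the domain of the function concerned.

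Let $H^1_D=\{\varphi\in H^1(\Omega_1):\varphi=0\text{ on }\partial\Omega_1\setminus\Gamma\}$. For $v\in H_{\rm div}(\Omega_1)$, the statement "$v\cdot n=\gamma$ on $\Gamma$" means that $\int_{\Omega_1}(v\cdot\nabla\varphi+\varphi\operatorname{div}v)=\int_\Gamma\gamma\varphi$ for all $\varphi\in H^1_D$.

For $\varphi\in L^2(\Gamma)$, **extended by zero**, put
$$\omega(t,\varphi)=\sup_{|\xi|\le t}\|\varphi(\cdot+\xi)-\varphi\|_{L^2(\mathbb R^d)} .$$
Throughout, $\epsilon$ is sufficiently small, and constants do not depend on it.

### 1.1. The Equations

Fix $\theta\in[0,1]$. The flow satisfies
$$Qv+\nabla p^1=k,\qquad \operatorname{div}v=h\qquad\text{in }\Omega_1,$$
$$-\operatorname{div}_x\mathsf T+\nabla_xp^2=f,\qquad \operatorname{div}_xv^2=0,\qquad \mathsf T=\epsilon\mu\big(\nabla_xv^2+\theta(\nabla_xv^2)^{\top}\big)\qquad\text{in }\Omega_2^\epsilon .$$
The force $f$ is a given function of $(y,z)\in\Omega_2$. The problem analysed in [14] is the flat case with $\theta=0$ and $k=0$. The symmetric stress is $\theta=1$. For matrices we put
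$$\mathcal D(M,M')=(M+\theta M^\top):M',\qquad \mathcal D(M)=\mathcal D(M,M)\ge|\operatorname{sym}M|^2 .$$

### 1.2. Interface and Boundary Conditions

With the subscript $T$ denoting tangential parts, we impose on $\Gamma$
$$v\cdot n=v^2\cdot n,\qquad (\mathsf Tn)_T=\epsilon^2\mathsf S\,v^2_T,\qquad \mathsf Tn\cdot n-p^2+p^1=\alpha\,v\cdot n .$$
The Beavers–Joseph–Saffman tensor $\mathsf S$ is $\beta\sqrt Q$ in [14]. We require $p^1=0$ on $\partial\Omega_1\setminus\Gamma$ and $v^2=0$ on the lateral wall of the channel. On the top of the channel, the normal velocity and the tangential stress vanish.

**Hypothesis 1.** The viscosity $\mu$ is a positive constant. The tensors $Q$ and $\mathsf S$ are bounded, measurable and symmetric, $Q$ is uniformly positive definite, and $\mathsf S\ge0$. Moreover $0\le\alpha\in L^\infty(\Gamma)$, and $D:=\|f\|+\|h\|+\|k\|<\infty$.

This hypothesis is in force throughout.

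### Preliminary Results

**Lemma 1.** For $\varphi\in L^2(\Gamma)$ and small $t$,
$$c\,\omega(t,\varphi)\le\inf_{\phi\in H^1_0(\Gamma)}\big(\|\varphi-\phi\|+t\|\nabla\phi\|\big)\le C\,\omega(t,\varphi).$$

*Proof.* The first inequality follows from $\omega(t,\phi)\le Ct\|\nabla\phi\|$. For the second, in each boundary chart a translation of length $Ct$ carries $\{\delta<t\}$ out of $\Gamma$. Hence $\|\varphi\|_{L^2(\delta<t)}\le C\omega(t,\varphi)$. The mollification $\varphi_t$ at scale $t$ satisfies $\|\varphi_t-\varphi\|+t\|\nabla\varphi_t\|\le C\omega(t,\varphi)$. Now take $\phi=\min\{1,\delta/t\}\varphi_t$. ∎

**Lemma 2.** (i) If $p\in H^1_D$ and $P=p|_\Gamma$, then
$$\|\delta^{-1/2}P\|+t^{-1/2}\omega(t,P)\le C\|p\|_1,\qquad \omega(t,P)=o(t^{1/2}).$$
(ii) Given $\varphi\in L^2(\Omega_1)$ and $\gamma\in L^2(\Gamma)$, there is $v$ with $\operatorname{div}v=\varphi$, $v\cdot n=\gamma$ on $\Gamma$, and $\|v\|\le C(\|\varphi\|+\|\delta^{1/2}\gamma\|)$.

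*Proof.* The zero extension of $p$ is in $H^1$ of the region below $\Sigma$. Thus the zero extension of $P$ is in $H^{1/2}(\mathbb R^d)$. The statements on $\omega$ follow from Plancherel's theorem and dominated convergence. The weighted bound follows from the Gagliardo seminorm, since $\int_{\mathbb R^d\setminus\Gamma}|x-x'|^{-d-1}dx'\ge c/\delta(x)$.

For (ii), take $v=\nabla\phi$, where $\phi\in H^1_D$ solves $\int\nabla\phi\cdot\nabla\psi=\int_\Gamma\gamma\psi-\int\varphi\psi$ for all $\psi\in H^1_D$, and use (i). ∎

**Lemma 3.** (i) Tangent fields $u\in H^1_0(\Gamma)$ satisfy $\|u\|_1\le C\|\operatorname{sym}\nabla u\|$.

(ii) If $\xi$ is an $H^1$ field on a coordinate cube in $\mathbb R^N$ and $\xi_N=0$ on the top face, then $\|\nabla\xi_N\|\le C\|\operatorname{sym}\nabla\xi\|$. The constant does not depend on the size of the cube.

(iii) On a bounded Lipschitz domain, every $\varphi\in L^2$ of mean zero is the divergence of some $\xi\in H_0^1$ with $\|\nabla\xi\|\le C\|\varphi\|$. If the domain is star-shaped with respect to a ball, $C$ depends only on the dimension and the ratio of their diameters.

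*Proof.* For tangent fields in $H^1_0(\Gamma)$,
$$\int_\Gamma\nabla u:\nabla\psi^\top=\int_\Gamma\big(\operatorname{div}u\operatorname{div}\psi-\operatorname{Ric}(u,\psi)\big).\tag{1}$$
This gives (i) with an extra term $C\|u\|$. Compactness removes that term, because a Killing field on $\Sigma$ which vanishes outside $\Gamma$ is zero.

For (ii), scale to the unit cube. Korn's inequality gives a rigid motion $R$ with $\|\xi-R\|_1\le C\|\operatorname{sym}\nabla\xi\|$. The affine function $R_N$ is independent of $x_N$, so its gradient is controlled by its trace on the top face, which is that of $R_N-\xi_N$.

Part (iii) is Bogovskiĭ's theorem [4, §III.3]. ∎

The last result combines the solvability of the $L^2$ Dirichlet problem with the area integral estimate [1, 2, 9]; see also [10]. It applies because, in coordinates, $\Delta H=0$ is a symmetric divergence-form equation with smooth coefficients. For $d=1$ it is trivial.

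**Theorem 4.** A harmonic function $H\in L^2(\Gamma)$ satisfies $\|\delta^{1/2}\nabla H\|<\infty$ if and only if it is the Poisson extension of some $H_*\in L^2(\partial\Gamma)$. In that case its nontangential maximal function is in $L^2(\partial\Gamma)$, and
$$\sup_{t>0}t^{-1/2}\|H\|_{L^2(\delta<t)}+\|\delta^{1/2}\nabla H\|\le C\|H_*\|\le C'\big(\|H\|+\|\delta^{1/2}\nabla H\|\big).$$
The constants depend only on $\Sigma$ and on the Lipschitz character of $\Gamma$.

## 2. A Uniformly Well-posed Formulation

In this section the problem is transferred to $\Omega_2$ and shown to be well-posed uniformly in $\epsilon$. Its weak form consists of the two divergence equations and
$$\begin{aligned}\int_{\Omega_1}(Qv\cdot v'-p^1\operatorname{div}v')&+\int_{\Omega_2^\epsilon}\big(\epsilon\mu\,\mathcal D(\nabla_xv^2,\nabla_xv'^2)-p^2\operatorname{div}_xv'^2\big)\\&+\int_\Gamma\big(\alpha(v^2\cdot n)(v'^2\cdot n)+\epsilon^2\mathsf Sv_T^2\cdot v_T'^2\big)=\int_{\Omega_1}k\cdot v'+\int_{\Omega_2^\epsilon}f\cdot v'^2 .\end{aligned}\tag{2}$$
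The pressures are in $L^2$. The velocity and test pairs lie in $H_{\rm div}(\Omega_1)\times H^1(\Omega_2^\epsilon)^N$ and satisfy the three kinematic conditions of Section 1.2.

### 2.1. The Reference Domain

Let $J=\det(I+t\mathsf K)$. Define a tangent field $u$ and a scalar $w$ on $\Omega_2$ by the Piola transformation
$$\epsilon v^2=J^{-1}\big[(I+t\mathsf K)u+\epsilon\,(w+z\nabla a\cdot u)\,n\big].\tag{3}$$
In the flat case $u=\epsilon v_T^2$ and $w=v^2\cdot n$, as in [14]. Let $\mathbf X_2$ be the space of pairs $(u,w)\in H^1(\Omega_2)$ which vanish on $\partial\Gamma\times(0,1)$ and satisfy $w=0$ at $z=1$. For $V=(v,u,w)\in H_{\rm div}(\Omega_1)\times\mathbf X_2$, put
$$|V|_\epsilon=\|v\|+\|\nabla u\|+\epsilon^{-1}\|\partial_zu\|+\epsilon\|\nabla w\|+\|\partial_zw\|,\qquad \mathcal BV=\big(\operatorname{div}v,\ \operatorname{div}(au)+\partial_zw\big).$$
The quantity $|V|_\epsilon$ controls the $L^2$ norms of $u,w,u(0),w(0)$. The velocity space is
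$$\mathbf X=\{V\in H_{\rm div}(\Omega_1)\times\mathbf X_2:\ v\cdot n=w(0)\text{ on }\Gamma\}.$$
In tangential–normal block form, define
$$M_\epsilon V=\begin{pmatrix}\nabla u&(\epsilon a)^{-1}\partial_zu+(\mathsf K-\operatorname{tr}\mathsf K)u\\ (\epsilon\nabla w-\mathsf Ku)^\top&a^{-1}(\partial_zw+\nabla a\cdot u)\end{pmatrix},\qquad \Lambda_\epsilon V=\big(v,w(0),u(0),M_\epsilon V\big).$$
Note that $a\operatorname{tr}M_\epsilon V=\operatorname{div}(au)+\partial_zw$. On such quadruples we use the *dissipation* seminorm
$$\|(v,\gamma,\psi,M)\|_{\mathcal H}^2=\int_{\Omega_1}Qv\cdot v+\int_\Gamma(\alpha\gamma^2+\mathsf S\psi\cdot\psi)+\mu\int_{\Omega_2}a\,\mathcal D(M),$$
with bilinear form $(\cdot,\cdot)_{\mathcal H}$. Finally, let $\mathcal L(V)=\int_{\Omega_1}k\cdot v+\int_{\Omega_2}af\cdot u$.

**Proposition 5.** Problem (2) is equivalent to finding $V^\epsilon=(v^\epsilon,u^\epsilon,w^\epsilon)\in\mathbf X$ and $p^\epsilon=(p^{1,\epsilon},p^{2,\epsilon})\in L^2(\Omega_1)\times L^2(\Omega_2)$ such that $\mathcal BV^\epsilon=(h,0)$ and
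$$(\Lambda_\epsilon V^\epsilon,\Lambda_\epsilon V)_{\mathcal H}+\mathcal A_\epsilon(V^\epsilon,V)-\langle p^\epsilon,\mathcal BV\rangle=\mathcal L(V)+\mathcal L_\epsilon(V)\qquad\text{for all }V\in\mathbf X.\tag{4}$$
The remainders satisfy $|\mathcal A_\epsilon(V',V)|\le C\epsilon|V'|_\epsilon|V|_\epsilon$ and $|\mathcal L_\epsilon(V)|\le C\epsilon D|V|_\epsilon$. In the flat case, $\mathcal A_\epsilon=0$ and $\mathcal L_\epsilon(V)=\epsilon\int_{\Omega_2}(f\cdot n)w$.

*Proof.* The volume element is $\epsilon aJ\,dy\,dz$. In the coordinates $(y,t)$,
$$J\operatorname{div}_xv^2=\operatorname{div}\big(J(I+t\mathsf K)^{-1}v^2_T\big)+\partial_t(Jv^2\cdot n).$$
The chain rule then gives $\epsilon aJ\operatorname{div}_xv^2=\operatorname{div}(au)+\partial_zw$. At $z=0$ we have $\epsilon v_T^2=u$ and $v^2\cdot n=w$. The vector $n-\epsilon(I+t\mathsf K)^{-1}\nabla a$ is normal to the top, and its product with $v^2$ is $w/J$ there. This identifies the spaces, the pressure term and the interface terms. The force term is read off from (3).

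For the viscous term, expand (3) as
$$\epsilon v^2=u+\epsilon wn+\epsilon z\big[a(\mathsf K-\operatorname{tr}\mathsf K)u+(\nabla a\cdot u)n\big]+\epsilon^2\mathcal R(u,w),$$
where $\mathcal R$ is linear with coefficients bounded in $C^1$. The Euclidean derivative along $n$ is $(\epsilon a)^{-1}\partial_z$. Along a tangent vector $e$ it is $\partial_{e'}-za^{-1}(e'\cdot\nabla a)\partial_z$, with $e'=(I+t\mathsf K)^{-1}e$. Also $\partial_eu=(\nabla u)e-(\mathsf Ku\cdot e)n$. Since $\|\partial_zu\|\le\epsilon|V|_\epsilon$, we obtain
$$\|\nabla_x(\epsilon v^2)-M_\epsilon V\|_{L^2(\Omega_2)}\le C\epsilon|V|_\epsilon,$$
and the difference vanishes in the flat case. As $J=1+O(\epsilon)$, the result follows. ∎

### 2.2. Uniform Estimates

**Lemma 6.** For $V\in\mathbf X$ we have $c|V|_\epsilon\le\|\Lambda_\epsilon V\|_{\mathcal H}\le C|V|_\epsilon$.

*Proof.* The upper bound is clear. The middle term controls $\|v\|$ and $\|\operatorname{sym}M_\epsilon V\|$. By Lemma 3(i), applied for each $z$, it controls $\|u\|+\|\nabla u\|$. It therefore controls $\|\partial_zw\|$ and $\|(\epsilon a)^{-1}\partial_zu+\epsilon\nabla w\|$.

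To separate the last two summands, let $u_i$ be the covariant components of $u$. On the slab $\mathbb R^d\times(0,\epsilon)$, with $z=x_N/\epsilon$, define $\xi_i=u_i/a$ for $i\le d$ and $\xi_N=\epsilon w$, extended by zero. Every entry of the Euclidean symmetric gradient of $\xi$ has just been controlled. Summing Lemma 3(ii) over cubes of side $\epsilon$ controls $\epsilon\|\nabla w\|$, and hence also $\epsilon^{-1}\|\partial_zu\|$. ∎

**Lemma 7.** For each $\varphi=(\varphi^1,\varphi^2)\in L^2(\Omega_1)\times L^2(\Omega_2)$ there is $Z\in\mathbf X$ with $\mathcal BZ=\varphi$ and $|Z|_\epsilon\le C\|\varphi\|$.

*Proof.* It suffices to construct $(u,w)$, since Lemma 2(ii) then supplies $v$. If $\rho$ is the area density of $\Sigma$, then $\rho(\operatorname{div}(au)+\partial_zw)=\partial_i(\rho au^i)+\partial_z(\rho w)$. We may therefore assume the flat case.

Fix $\chi\in C_0^\infty(\Gamma)$ of integral one. Write $\varphi^2=c_0\chi+\varphi'(y)+\varphi''(y,z)$, with $\int_\Gamma\varphi'=0$ and $\overline{\varphi''}=0$. The first summand is produced by $u=0$, $w=c_0(z-1)\chi$. The second is produced by $w=0$ and the field $u(y)$ of Lemma 3(iii).

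For the third, use the Lipschitz charts to cover $\Gamma$, with bounded overlap, by open sets $O_j\subset\Gamma$ of diameter at most $C\epsilon$, each star-shaped with respect to a ball of radius $c\epsilon$. Choose a measurable partition of $\Gamma$ into sets $E_j\subset O_j$. The function $\mathbb 1_{E_j}(y)\varphi''(y,x_N/\epsilon)$ has mean zero on $O_j\times(0,\epsilon)$. By Lemma 3(iii) it is the divergence of some $\xi^j\in H^1_0(O_j\times(0,\epsilon))$, with a uniform constant. Put $\xi=\sum_j\xi^j$, $u=\xi_T$ and $w=\xi_N/\epsilon$. The four blocks of $\nabla_x\xi$ are $\nabla u$, $\epsilon^{-1}\partial_zu$, $\epsilon\nabla w$ and $\partial_zw$, so the bound follows. ∎

**Theorem 8.** Problem (4) has a unique solution, and $|V^\epsilon|_\epsilon+\|p^\epsilon\|\le CD$. Moreover $p^{1,\epsilon}\in H^1_D$ and $\nabla p^{1,\epsilon}=k-Qv^\epsilon$.

*Proof.* Give $\mathbf X$ the norm $|V|_\epsilon+\|\operatorname{div}v\|$. For small $\epsilon$, the velocity form in (4) is uniformly bounded, and it is uniformly coercive on $\ker\mathcal B$ by Lemma 6. Lemma 7 is a uniform inf-sup condition. These are the hypotheses of the Babuška–Brezzi theorem [6], which gives the first assertion.

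For the second, test with $(v,0,0)$, where $v\cdot n=0$ on $\Gamma$. These fields form the domain of the adjoint of the closed operator $\nabla:H^1_D\subset L^2\to L^2$, so the claim follows from $\nabla^{**}=\nabla$. ∎

## 3. The Limiting Problem

We now state the reduced model and compute its residual in (4). For tangent fields in $H^1_0(\Gamma)$ let
$$\begin{aligned}A_\Gamma(u,\psi)={}&\mu\int_\Gamma a\big[\mathcal D(\nabla u,\nabla\psi)+(1+\theta)\operatorname{div}u\operatorname{div}\psi+(1-\theta^2)\mathsf Ku\cdot\mathsf K\psi\big]\\&+\int_\Gamma\big[\mathsf Su\cdot\psi+\alpha\operatorname{div}(au)\operatorname{div}(a\psi)\big].\end{aligned}$$
The *Darcy–Brinkman problem* is to find $p^1\in H^1_D$ and a tangent field $u^0\in H^1_0(\Gamma)$ such that, for all $\varphi$ and $\psi$ in these spaces,
$$\int_{\Omega_1}Q^{-1}(\nabla p^1-k)\cdot\nabla\varphi+\int_\Gamma\varphi\operatorname{div}(au^0)=\int_{\Omega_1}h\varphi,\tag{5a}$$
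$$A_\Gamma(u^0,\psi)-\int_\Gamma p^1\operatorname{div}(a\psi)=\int_\Gamma a\bar f\cdot\psi.\tag{5b}$$

**Proposition 9.** Problem (5) has a unique solution, and $\|p^1\|_1+\|u^0\|_1\le CD$.

*Proof.* The coupling terms cancel when $(\varphi,\psi)=(p^1,u^0)$. Apply Lemma 3(i) and the Lax–Milgram theorem. ∎

The remaining limit quantities are
$$v^0=Q^{-1}(k-\nabla p^1),\qquad P=p^1|_\Gamma,\qquad g=\operatorname{div}(au^0),\qquad w^0=(1-z)g,$$
$$p^2=P-\alpha g-(1+\theta)\mu\operatorname{div}u^0.\tag{6}$$
By (5a), $\operatorname{div}v^0=h$ and $v^0\cdot n=g$ on $\Gamma$. In the flat case with $\theta=0$, (5) and (6) are the limiting problem of [14]. Put $V^0=(v^0,u^0,w^0)$, $p^0=(p^1,p^2)$, and
$$\Lambda^0=(v^0,g,u^0,M^0),\qquad M^0=\begin{pmatrix}\nabla u^0&\theta\mathsf Ku^0\\-(\mathsf Ku^0)^\top&-\operatorname{div}u^0\end{pmatrix},\qquad e_\epsilon=\Lambda_\epsilon V^\epsilon-\Lambda^0 .$$
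In general $V^0\notin\mathbf X$, because $g\notin H^1_0(\Gamma)$.

**Lemma 10.** For $V\in\mathbf X$,
$$(\Lambda^0,\Lambda_\epsilon V)_{\mathcal H}-\langle p^0,\mathcal BV\rangle=\mathcal L(V)-\varrho_\epsilon(V),\tag{7}$$
where
$$\varrho_\epsilon(V)=\int_{\Omega_2}af\cdot(u-\bar u)-\int_\Gamma\mathsf Su^0\cdot(u(0)-\bar u)-\epsilon\mu(1-\theta^2)\int_\Gamma\bar w\operatorname{div}(a\mathsf Ku^0).$$
Consequently,
$$(e_\epsilon,\Lambda_\epsilon V)_{\mathcal H}-\langle p^\epsilon-p^0,\mathcal BV\rangle=R_\epsilon(V):=\varrho_\epsilon(V)+\mathcal L_\epsilon(V)-\mathcal A_\epsilon(V^\epsilon,V),\tag{8}$$
and $|\varrho_\epsilon(V)|+|R_\epsilon(V)|\le C\epsilon D|V|_\epsilon$.

*Proof.* The matrix $M^0+\theta(M^0)^\top$ is independent of $z$, and its upper right block is zero. Since $\overline{\partial_zw}=-w(0)$,
$$\begin{aligned}\int_0^1a\,\mathcal D(M^0,M_\epsilon V)\,dz={}&a\,\mathcal D(\nabla u^0,\nabla\bar u)+(1-\theta^2)\,a\,\mathsf Ku^0\cdot(\mathsf K\bar u-\epsilon\nabla\bar w)\\&+(1+\theta)\big(w(0)-\nabla a\cdot\bar u\big)\operatorname{div}u^0 .\end{aligned}$$
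The Darcy terms in (7) equal $\int_{\Omega_1}k\cdot v-\int_\Gamma Pw(0)$. The term with $p^2$ equals $\int_\Gamma p^2\,(w(0)-\operatorname{div}(a\bar u))$. By (6), the total coefficient of $w(0)$ vanishes. Substituting (6) in the remaining terms and using (5b) with $\psi=\bar u$ gives (7).

Subtracting (7) from (4) gives (8). The bounds follow from Theorem 8 and $\|u-\bar u\|+\|u(0)-\bar u\|\le C\|\partial_zu\|\le C\epsilon|V|_\epsilon$. ∎

## 4. Convergence Statements

We measure the error by
$$\begin{aligned}\mathcal E_\epsilon={}&\|v^\epsilon-v^0\|+\|p^{1,\epsilon}-p^1\|_1+\|p^{2,\epsilon}-p^2\|\\&+\|\nabla(u^\epsilon-u^0)\|+\|\epsilon^{-1}\partial_zu^\epsilon-b\|+\|\partial_z(w^\epsilon-w^0)\|+\epsilon\|\nabla w^\epsilon\|,\end{aligned}$$
where $b=a\,(\operatorname{tr}\mathsf K-(1-\theta)\mathsf K)u^0$ vanishes in the flat case. Since $\operatorname{div}(v^\epsilon-v^0)=0$, this dominates all the norms in which convergence is obtained in [14].

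The error will be compared with a distance that depends on the flux alone. For $\gamma\in L^2(\Gamma)$ define
$$\mathbf X(\gamma)=\{V\in H_{\rm div}(\Omega_1)\times\mathbf X_2:\ \mathcal BV=(0,-\gamma),\ v\cdot n=w(0)-\gamma\text{ on }\Gamma\},$$
$$\Xi\gamma=(0,\gamma,0,-a^{-1}\gamma\,n\otimes n),\qquad j_\epsilon(\gamma)=\inf_{V\in\mathbf X(\gamma)}\|\Lambda_\epsilon V-\Xi\gamma\|_{\mathcal H}.$$
Let $[V]_\gamma$ be $|V|_\epsilon$ with $\|\partial_zw\|$ replaced by $\|\partial_zw+\gamma\|$. Since $w(0)-\gamma=-\overline{(\partial_zw+\gamma)}$, we have $\|\Lambda_\epsilon V-\Xi\gamma\|_{\mathcal H}\le C[V]_\gamma$.

**Lemma 11.** The infimum is attained at a unique $V_\gamma$, the map $j_\epsilon$ is a seminorm, and
$$j_\epsilon(\gamma)+[V_\gamma]_\gamma\le C\omega(\epsilon,\gamma).$$

*Proof.* By Lemma 1, choose $\phi\in H^1_0(\Gamma)$ with $\|\phi-\gamma\|+\epsilon\|\nabla\phi\|\le C\omega(\epsilon,\gamma)$. Let $v$ be the solenoidal field of Lemma 2(ii) with flux $\phi-\gamma$. Let $Z$ be given by Lemma 7 with $\mathcal BZ=(0,\phi-\gamma)$. Then $V=(v,0,(1-z)\phi)+Z$ belongs to $\mathbf X(\gamma)$, and $[V]_\gamma\le C\omega(\epsilon,\gamma)$. This bounds $j_\epsilon(\gamma)$.

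The set $\mathbf X(\gamma)$ is a translate of $\mathbf X(0)\subset\mathbf X$. By Lemma 6 there is a unique minimizer, and it is linear in $\gamma$. The same lemma gives $|V_\gamma-V|_\epsilon\le C\|\Lambda_\epsilon(V_\gamma-V)\|_{\mathcal H}\le C\omega(\epsilon,\gamma)$. ∎

**Theorem 12.** Under Hypothesis 1 alone,
$$c\,\omega(\epsilon,g)\le\mathcal E_\epsilon\le C\big(\omega(\epsilon,g)+\epsilon D\big),\tag{9}$$
$$\big|\,\|e_\epsilon\|_{\mathcal H}-j_\epsilon(g)\big|\le C\epsilon D,\tag{10}$$
with constants independent of the data. In particular, $\mathcal E_\epsilon\to0$.

*Proof.* Lemma 7 gives $Z$ with $\mathcal BZ=(0,-\epsilon z\operatorname{div}(ab))$ and $|Z|_\epsilon\le C\epsilon D$. Put $V^*=(v^0,u^0+\epsilon zb,0)+Z$. Then $V^\epsilon-V^*\in\mathbf X(g)$. By the choice of $b$, and since $a^{-1}(\nabla a\cdot u^0-g)=-\operatorname{div}u^0$,
$$\|\Lambda_\epsilon V^*+\Xi g-\Lambda^0\|_{\mathcal H}\le C\epsilon D.$$
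Hence $V:=V^\epsilon-V^*-V_g$ belongs to $\mathbf X(0)$, and
$$e_\epsilon=\Lambda_\epsilon V+(\Lambda_\epsilon V_g-\Xi g)+O(\epsilon D).$$
The second summand is orthogonal to the first, by minimality. Testing (8) with $V$ and using Lemma 6 gives $|V|_\epsilon\le C\epsilon D$. This proves (10).

The velocity terms of $\mathcal E_\epsilon$ are now at most $[V_g]_g+C\epsilon D$, and Lemma 11 applies. For the pressures, (8) and Lemma 7 give $\|p^\epsilon-p^0\|\le C(\|e_\epsilon\|_{\mathcal H}+\epsilon D)$, while $\nabla(p^{1,\epsilon}-p^1)=-Q(v^\epsilon-v^0)$. The upper bound in (9) follows.

Finally, Lemma 1 with $\phi=2\bar w^\epsilon\in H^1_0(\Gamma)$ yields
$$\omega(t,g)\le C\big(\|w^\epsilon-w^0\|+t\|\nabla w^\epsilon\|\big).\tag{11}$$
Taking $t=\epsilon$ gives the lower bound. ∎

**Remark 1.** If the data depend on $\epsilon$, as in [14], Theorem 8 adds to the upper bound a multiple of their $L^2$ distance from the limit data.

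The next identity will double the rate in the porous medium.

**Lemma 13.** Let primes denote the objects associated with a second set of data $(f',h',k')$. Then
$$\mathcal L'(V^\epsilon-V^0)-\int_{\Omega_1}h'(p^{1,\epsilon}-p^1)=-(e_\epsilon,e'_\epsilon)_{\mathcal H}+R_\epsilon(V'^\epsilon)+\varrho'_\epsilon(V^\epsilon).\tag{12}$$

*Proof.* Equation (8), tested with $V'^\epsilon$, reads
$$(e_\epsilon,e_\epsilon')_{\mathcal H}+(e_\epsilon,\Lambda'^0)_{\mathcal H}-\int h'(p^{1,\epsilon}-p^1)=R_\epsilon(V'^\epsilon).$$
The primed versions of (7) and (5) give, respectively,
$$(\Lambda'^0,\Lambda_\epsilon V^\epsilon)_{\mathcal H}=\int hp'^1+\mathcal L'(V^\epsilon)-\varrho'_\epsilon(V^\epsilon),\qquad(\Lambda'^0,\Lambda^0)_{\mathcal H}=\int hp'^1+\mathcal L'(V^0).$$
Their difference is $(e_\epsilon,\Lambda'^0)_{\mathcal H}$, and (12) follows. ∎

## 5. Rates of Convergence

It remains to estimate $\omega(t,g)$. Define
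$$m=2(1+\theta)\mu+a\alpha,\qquad \Pi=P-\alpha\nabla a\cdot u^0,\qquad G=m\operatorname{div}u^0-\Pi .$$
Lemma 2 and Hardy's inequality give $\|\delta^{-1/2}\Pi\|\le CD$. Write $\mathsf Au=\nabla u-\nabla u^\top$, so that
$$\mathcal D(\nabla u,\nabla\psi)=\tfrac12\mathsf Au:\mathsf A\psi+(1+\theta)\nabla u:\nabla\psi^\top .$$
Test (5b) with $\psi/a$, use (1), and move to the right all terms in which $\psi$ is not differentiated. With $u=u^0$ this gives
$$\int_\Gamma\Big(\frac\mu2\,\mathsf Au:\mathsf A\psi+G\operatorname{div}\psi\Big)=\int_\Gamma F\cdot\psi\qquad\text{for all tangent }\psi\in H^1_0(\Gamma),\tag{13}$$
where $\|F\|\le CD$. In the flat case $F=\bar f_T-\mathsf Su^0$.

Taking for $\psi$ the gradient of a test function shows that $\Delta G=-\operatorname{div}F$. Thus $G=G_0+H$, where $G_0\in H_0^1(\Gamma)$, $\|G_0\|_1\le C\|F\|$, and $H$ is harmonic. In these terms,
$$g=m^{-1}\big[a(H+G_0+P)+2(1+\theta)\mu\,\nabla a\cdot u^0\big].\tag{14}$$
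So far no regularity of $\alpha$ has been used.

**Hypothesis 2.** The entry resistance belongs to $C^{0,\lambda}(\overline\Gamma)$ for some $0<\lambda\le1$. We set $\sigma=\min\{\lambda,\frac12\}$.

**Lemma 14.** Under Hypothesis 2, $H$ has boundary values $H_*\in L^2(\partial\Gamma)$, and $\|H_*\|\le CD$.

*Proof.* By Theorem 4 it suffices to show that a solution $u\in H^1_0(\Gamma)$ of (13), with $G=m\operatorname{div}u-\Pi$, satisfies
$$\|\delta^{1/2}\nabla G\|\le CK,\qquad K:=\|u\|_1+\|F\|+\|\delta^{-1/2}\Pi\|.\tag{15}$$

*Step 1: the smooth case.* Suppose that $\partial\Gamma,m,\Pi,F,u$ are smooth. Let $\xi$ be a smooth tangent field with $\xi\cdot\nu\ge c>0$ on $\partial\Gamma$. Put $Y=\|G\|_{L^2(\partial\Gamma)}+K$. Theorem 4 for $H$ and Hardy's inequality for $G_0$ give
$$\|\delta^{1/2}\nabla G\|\le CY,\qquad \int_{\delta<t}G^2\le CtY^2.\tag{16}$$

Multiply the equation $-\mu\operatorname{div}\mathsf Au-\nabla G=F$ by $(\nabla u)\xi$. On the boundary $\nabla u=\partial_\nu u\otimes\nu$, and commuting covariant derivatives produces only terms of order zero. Two integrations by parts in each term therefore give
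$$-\int_\Gamma\operatorname{div}\mathsf Au\cdot(\nabla u)\xi=\Big(-\frac12+\frac14\Big)\int_{\partial\Gamma}(\xi\cdot\nu)|\mathsf Au|^2+O(K^2),$$
$$-\int_\Gamma\nabla G\cdot(\nabla u)\xi=-\int_\Gamma(\operatorname{div}u)\,\xi\cdot\nabla G+O(K^2).$$
In the second identity, the boundary terms $\mp\int_{\partial\Gamma}(\xi\cdot\nu)G\operatorname{div}u$ have cancelled. Hence $\int_\Gamma(\operatorname{div}u)\,\xi\cdot\nabla G\le CK^2$. With $r=1/m$ we have $\operatorname{div}u=r(G+\Pi)$, so (16) gives
$$\int_\Gamma rG\,\xi\cdot\nabla G\le CK^2+C\|\delta^{-1/2}\Pi\|\,\|\delta^{1/2}\nabla G\|\le CKY.\tag{17}$$

Extend $r$ as a Hölder function, and let $\tilde r(x)$ be the value at $x$ of its mollification at scale $\delta(x)$. Then $|\tilde r-r|\le C\delta^\lambda$, $|\nabla\tilde r|\le C\delta^{\lambda-1}$, and $\tilde r=r\ge c$ on $\partial\Gamma$. The left side of (17) equals
$$\frac12\int_{\partial\Gamma}r(\xi\cdot\nu)G^2-\frac12\int_\Gamma\operatorname{div}(\tilde r\xi)\,G^2+\int_\Gamma(r-\tilde r)G\,\xi\cdot\nabla G .$$
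Put $I=\int_\Gamma\delta^{\lambda-1}G^2$. Since $\delta^{2\lambda-1}\le C\delta^{\lambda-1}$, we obtain
$$Y^2\le C\big(KY+I+I^{1/2}Y\big).$$
Summing (16) over dyadic strips gives $I\le Ct^\lambda Y^2+Ct^{\lambda-1}K^2$ for small $t$. Fixing $t$ small enough yields $Y\le CK$, and (15) follows from (16). The constant depends on $\Gamma$ only through $\xi$ and the Lipschitz character. It depends on $m$ only through its lower bound and its $C^{0,\lambda}$ norm.

*Step 2: approximation.* Take smooth domains $\Gamma_j\uparrow\Gamma$ with uniform Lipschitz character and a common field $\xi$ [18, Theorem 1.12]. Let $\delta_j$ be the distance to $\partial\Gamma_j$. Add $C_0\int u\cdot\psi$ to both sides of (13). By (1), the resulting form in $(u,\psi)$ is coercive on $H^1_0(\Gamma)$ for large $C_0$.

Choose smooth $m_j\ge2\mu$, bounded in $C^{0,\lambda}$ and converging uniformly to $m$. Choose $F_j,\Pi_j\in C_0^\infty(\Gamma)$ with $F_j\to F+C_0u$ and $\delta^{-1/2}(\Pi_j-\Pi)\to0$ in $L^2$. After passing to a subsequence of the domains, we may assume that the support of $\Pi_j$ lies in $\Gamma_j$ and that $\delta_j\ge\delta/2$ on it.

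The corresponding Dirichlet solutions $u_j$ on $\Gamma_j$ are smooth. Their zero extensions converge to $u$ in $H^1$, by coercivity and the density of $\bigcup_jH^1_0(\Gamma_j)$. Step 1 applies to $u_j$ with force $F_j-C_0u_j$, with constants independent of $j$. Since $m_j\operatorname{div}u_j-\Pi_j\to G$ in $L^2$, lower semicontinuity on compact subsets gives (15). ∎

**Theorem 15.** Under Hypotheses 1 and 2,
$$\mathcal E_\epsilon\le C\epsilon^{\sigma}D,\tag{18}$$
$$\|v^\epsilon-v^0\|_{H_{\rm div}(\Omega_1)}+\|p^{1,\epsilon}-p^1\|_{H^1(\Omega_1)}+\|u^\epsilon-u^0\|_{L^2(\Omega_2)}\le C\epsilon^{2\sigma}D,\tag{19}$$
with $C$ independent of the data. In particular, for constant $\alpha$ the orders are $\epsilon^{1/2}$ and $\epsilon$.

*Proof.* Apply Lemma 1 to $H$, with $\phi=\min\{1,(\delta/t-1)_+\}H$. Theorem 4 gives
$$\omega(t,H)\le C\|H\|_{L^2(\delta<2t)}+Ct\|\nabla H\|_{L^2(\delta>t)}\le Ct^{1/2}\|H_*\|.\tag{20}$$
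For any $\beta\in C^{0,\lambda}(\overline\Gamma)$ we have
$$\omega(t,\beta\varphi)\le\|\beta\|_\infty\,\omega(t,\varphi)+Ct^\lambda\|\beta\|_{C^{0,\lambda}}\|\varphi\|.\tag{21}$$
Now (14) and Lemmas 2 and 14 give $\omega(t,g)\le Ct^\sigma D$. Theorem 12 and Lemma 11 yield (18), together with $\|e_\epsilon\|_{\mathcal H}\le C\epsilon^\sigma D$.

The right side of (12) is therefore at most $C\epsilon^{2\sigma}DD'$ in absolute value. Since $f',h',k'$ are arbitrary $L^2$ functions, this bounds the $L^2$ norms of $u^\epsilon-u^0$, $p^{1,\epsilon}-p^1$ and $v^\epsilon-v^0$. Darcy's law completes (19). ∎

## 6. The Boundary Layer at the Tip

In this section we compute the leading term of the error, assuming Hypothesis 2 with $\lambda>\frac12$. Define the *tip flux*
$$g_*=(a/m)H_*\in L^2(\partial\Gamma).$$
It is a bounded linear function of the data. It is the boundary value of $g$ in the following sense.

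**Lemma 16.** Let $\mathcal N(\varphi)=\limsup_{t\to0}t^{-1/2}\omega(t,\varphi)$. For every Lipschitz function $\gamma$ on $\overline\Gamma$,
$$\mathcal N(g-\gamma)\le C\|g_*-\gamma\|_{L^2(\partial\Gamma)} .$$

*Proof.* The functional $\mathcal N$ is subadditive, and it vanishes on $H^1_0(\Gamma)$ and at $P$. By (21), $\mathcal N(\beta\varphi)\le\|\beta\|_\infty\mathcal N(\varphi)$ for $\beta\in C^{0,\lambda}$. In particular $\mathcal N(\beta)\le C\|\beta\|_\infty$.

A Lipschitz function $\gamma_1$ differs from the harmonic extension of its trace by an element of $H_0^1(\Gamma)$. Hence (14) and (20) give
$$\mathcal N(g-\gamma)\le C\mathcal N(H-m\gamma/a)\le C\|H_*-\gamma_1\|_{L^2(\partial\Gamma)}+C\|\gamma_1-m\gamma/a\|_\infty .$$
Let $\gamma_1\to m\gamma/a$ uniformly. ∎

On the half-strip $S=\{(s,z):s>0,\ 0<z<1\}$, consider the fields $(U,W)$ with square integrable gradient such that
$$\partial_sU+\partial_zW=0,\qquad U(0,z)=0,\qquad W(0,z)=z-1,\qquad W(s,1)=0.$$
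For $q\ge0$ define the minimum over these fields,
$$\kappa(q)=\min\Big\{\mu\int_S\mathcal D\big(\nabla_{s,z}(U,W)\big)+q\int_0^\infty W(s,0)^2ds\Big\}.\tag{22}$$
The class is nonempty; see Remark 2. Lemma 3(ii), summed over unit squares, shows that the functional controls the whole gradient. Thus $\kappa(q)>0$, and the minimizer $(U_q,W_q)$ is unique and depends continuously on $q$.

**Lemma 17.** If $\gamma$ is Lipschitz on $\overline\Gamma$, then $\epsilon^{-1}j_\epsilon(\gamma)^2\to\int_{\partial\Gamma}\kappa(a\alpha)\gamma^2$.

*Proof.* For $V=(v,u,w)\in\mathbf X(\gamma)$, put $\tilde w=w-(1-z)\gamma$ and $\tilde V=(v,u,\tilde w)$. The constraints become
$$\mathcal B\tilde V=0,\qquad v\cdot n=\tilde w(0),\qquad \tilde w|_{z=1}=0,\qquad (u,\tilde w)=(0,(z-1)\gamma)\ \text{ on }\partial\Gamma\times(0,1).$$
Moreover $\Lambda_\epsilon V-\Xi\gamma=\Lambda_\epsilon\tilde V+O(\epsilon)$.

*Stretched coordinates.* Cover $\partial\Gamma$ by finitely many cylinders in which, after a rotation, $\Gamma=\{x_d>\phi(x')\}$ with $\phi$ Lipschitz. Choose smooth $\chi_i\ge0$ supported in these cylinders, with $\sum\chi_i\le1$ and equality near $\partial\Gamma$. Write tangent vectors in a smooth orthonormal frame of $\Sigma$.

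In one cylinder let $y=(x',\phi(x'))$. For almost every $x'$, the surface gradient of $x_d-\phi(x')$ at $y$ is $\ell\nu^-$, where $\nu^-=-\nu$ and $c\le\ell\le C$. Set
$$x_d=\phi(x')+\epsilon\tau,\qquad u=\epsilon\hat u,\qquad \tilde w=\hat w,\qquad \Psi=(\hat u,\hat w)(x',\tau,z),\qquad s=\frac{\tau}{a(y)\ell}.$$
For bounded $\tau$, the chain rule gives
$$M_\epsilon\tilde V=a(y)^{-1}\hat M\Psi+\epsilon\,\mathcal C(x')\nabla_{x'}\Psi+O(\epsilon)\big(|\Psi|+|\nabla_{\tau,z}\Psi|+\epsilon|\nabla_{x'}\Psi|\big).\tag{23}$$
Here $\mathcal C$ is bounded, $\nabla_{x'}$ is taken at fixed $\tau$, and
$$\hat M\Psi=\begin{pmatrix}\partial_s\hat u\otimes\nu^-&\partial_z\hat u\\ \partial_s\hat w\,(\nu^-)^\top&\partial_z\hat w\end{pmatrix}.$$
By the coarea formula, the area element of $\Gamma$ is $\epsilon(1+O(\epsilon))a(y)\,ds$ times that of $\partial\Gamma$. The limiting functional is accordingly
$$I_i(\Psi)=\int_{\partial\Gamma}\chi_i\Big\{\mu\int_S\mathcal D(\hat M\Psi)\,ds\,dz+a\alpha\int_0^\infty\hat w^2\big|_{z=0}\,ds\Big\}.$$
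Decomposing $\hat u=U\nu^-+u^\perp$, with $u^\perp\cdot\nu^-=0$, we find
$$\mathcal D(\hat M\Psi)=\mathcal D\big(\nabla_{s,z}(U,\hat w)\big)+|\nabla_{s,z}u^\perp|^2,\qquad \operatorname{tr}\hat M\Psi=\partial_sU+\partial_z\hat w.\tag{24}$$

*Lower bound.* Take $V=V_\gamma$ along a sequence realizing the lower limit. Lemma 11 gives $|\tilde V|_\epsilon\le C\epsilon^{1/2}$. Hence $\nabla_{\tau,z}\Psi$ and $\epsilon\nabla_{x'}\Psi$ are bounded in $L^2(\tau<L)$, with a bound independent of $L$. The boundary conditions bound $\Psi$ itself in $L^2(\tau<L)$ for each $L$.

Along a diagonal subsequence, $\Psi$, $\nabla_{\tau,z}\Psi$ and the traces on $\partial S$ converge weakly on each such set. The term $\epsilon\nabla_{x'}\Psi$ tends to zero in distributions, hence weakly. By (23), the limit $\Psi^\infty$ satisfies $\operatorname{tr}\hat M\Psi^\infty=0$. For almost every $y$ it also has $\gamma(y)$ times the boundary values required in (22). By (24), $I_i(\Psi^\infty)\ge\int_{\partial\Gamma}\chi_i\kappa(a\alpha)\gamma^2$.

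Discard the terms with $Q$ and $\mathsf S$, use weak lower semicontinuity, let $L\to\infty$, and sum over $i$. This gives the lower bound.

*Upper bound.* In each cylinder, the profile
$$\Psi^*=\gamma(y)\,(U_q\nu^-,W_q)(s,z),\qquad q=a(y)\alpha(y),$$
satisfies $\operatorname{tr}\hat M\Psi^*=0$ and $I_i(\Psi^*)=\int_{\partial\Gamma}\chi_i\kappa(a\alpha)\gamma^2$. It is only measurable in $x'$, so we approximate it.

Let $\mathcal V$ be the space of fields $(\hat u,\hat w)(\tau,z)$ which vanish at $\tau=0$ and have $\hat w=0$ at $z=1$, normed by the $L^2$ norm of the gradient. Fields of bounded support are dense in $\mathcal V$, by Hardy's inequality in $\tau$. With $\Psi_0=\gamma(y)(0,(z-1)(1-\tau)_+)$ we have $\Psi^*-\Psi_0\in L^2(dx';\mathcal V)$. Given $\eta>0$, we can therefore approximate $\Psi^*$ within $\eta$ in that norm by a finite sum
$$\Psi_i=(\hat u_i,\hat w_i)=\Psi_0+\sum_l\beta_l(x')\Phi_l(\tau,z),$$
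where the $\beta_l$ are smooth with compact support and the $\Phi_l\in\mathcal V$ have bounded support.

Put $(u,\tilde w)=\sum_i\chi_i\,(\epsilon\hat u_i,\hat w_i)$. This pair has the required boundary values and is supported in $\{\delta\le C_\eta\epsilon\}$. Lemma 2(ii) gives a solenoidal $v$ with $v\cdot n=\tilde w(0)$ and $\|v\|\le C_\eta\epsilon$. The trace $u(0)$ and the terms containing $\nabla\chi_i$ are $O_\eta(\epsilon^{3/2})$ in $L^2$. By (23) and convexity,
$$\limsup\epsilon^{-1}\|\Lambda_\epsilon\tilde V\|^2_{\mathcal H}\le\sum_iI_i(\Psi_i)\le\int_{\partial\Gamma}\kappa(a\alpha)\gamma^2+C\eta,\qquad \limsup\epsilon^{-1/2}\|\mathcal B\tilde V\|\le C\eta .$$
Lemma 7 removes the divergence defect, at a cost of $(C\eta+o(1))\epsilon^{1/2}$ in the seminorm. Let $\eta\to0$. ∎

**Theorem 18.** Assume Hypotheses 1 and 2 with $\lambda>\frac12$. Then
$$\lim_{\epsilon\to0}\frac1\epsilon\,\|e_\epsilon\|_{\mathcal H}^2=\int_{\partial\Gamma}\kappa(a\alpha)\,g_*^2 .\tag{25}$$
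In the flat case, $\epsilon^{-1}(v^\epsilon-v^0,\,u^\epsilon-u^0,\,p^{1,\epsilon}-p^1)$ converges weakly in $L^2$ to the triple $(\dot v,\dot u,\dot p)$ determined by
$$\int_{\Omega_1}(k'\cdot\dot v-h'\dot p)+\int_{\Omega_2}f'\cdot\dot u=-\int_{\partial\Gamma}\kappa(\alpha)\,g_*g_*'+\int_{\Omega_2}(1-z)(f\cdot n)\,g'\tag{26}$$
for all $L^2$ data $(f',h',k')$.

*Proof.* For Lipschitz $\gamma$, Lemmas 11 and 16 give
$$\limsup\epsilon^{-1/2}|j_\epsilon(g)-j_\epsilon(\gamma)|\le C\mathcal N(g-\gamma)\le C\|g_*-\gamma\|_{L^2(\partial\Gamma)}.$$
Let $\gamma\to g_*$ in $L^2(\partial\Gamma)$. Lemma 17 and (10) prove (25).

In the flat case, polarization gives $\epsilon^{-1}(e_\epsilon,e_\epsilon')_{\mathcal H}\to\int_{\partial\Gamma}\kappa(\alpha)g_*g_*'$. Moreover
$$|\varrho'_\epsilon(V^\epsilon)|\le CD'\|\partial_zu^\epsilon\|\le CD'\epsilon\,\mathcal E_\epsilon=o(\epsilon),$$
and likewise $\varrho_\epsilon(V'^\epsilon)=o(\epsilon)$. Finally, $\epsilon^{-1}\mathcal L_\epsilon(V'^\epsilon)\to\int_{\Omega_2}(f\cdot n)(1-z)g'$. Divide (12) by $\epsilon$ to obtain (26). ∎

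**Remark 2.** Let $m=2(1+\theta)\mu+q$. The field $U=-\phi(s)$, $W=(z-1)\phi'(s)$, with $\phi(0)=0$ and $\phi'=\exp(-s\sqrt{3m/\mu})$, is admissible in (22). It gives $\kappa(q)\le\sqrt{\mu m/3}$.

Conversely, for any admissible field, $\eta(s)=3\int_0^1(1-z)W\,dz$ satisfies
$$\eta(0)=-1,\qquad \eta'^2\le3\int_0^1(\partial_sW)^2dz,\qquad \eta^2\le\tfrac65\int_0^1(\partial_zW)^2dz .$$
For $\theta=0$ the functional is therefore at least $\mu\int_0^\infty(\frac13\eta'^2+\frac53\eta^2)\ge\sqrt5\,\mu/3$. In that case $0.745\mu<\kappa(0)<0.817\mu$.

### 6.1. Comments on the Optimality of the Estimates

We finish by showing that the estimates cannot be improved, even in the geometry of [14].

**Proposition 19.** Consider the flat case with $k=0$.

(i) For every $\alpha\in C^{0,\lambda}$ with $\lambda>\frac12$, there are data with $f\cdot n=0$ and $g_*\ne0$. For such data and small $\epsilon$, we have $\|w^\epsilon-w^0\|\ge c\epsilon^{1/2}$, and the left side of (19) is at least $c\epsilon$.

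(ii) For every $\lambda\in(0,\frac12)$ there is $\alpha\in C^{0,\lambda}$ such that $\limsup\epsilon^{-\lambda}\mathcal E_\epsilon>0$ whenever $g\ne0$. If $\theta=0$, the left side of (19) is then not $o(\epsilon^{2\lambda})$.

(iii) For every positive function $\eta(\epsilon)\to0$ there is a continuous $\alpha$ such that $\limsup\mathcal E_\epsilon/\eta(\epsilon)=\infty$ whenever $g\neq0$.

*Proof.* (i) Let $h\in H^1_D$ be the solution, necessarily nonzero, of
$$\int_{\Omega_1}Q^{-1}\nabla h\cdot\nabla\varphi+\int_\Gamma\frac{h\varphi}m=\int_\Gamma\frac\varphi m\qquad\text{for all }\varphi\in H^1_D.$$
Solve (5) with this source and with $f=0$, $\mathsf S=0$. The same pair solves (5) for the given $\mathsf S$ if we set $f=\mathsf Su^0$. Then $F=0$ in (13), so $G=H$.

If $g_*=0$, then $G=0$ and $g=P/m$. Testing (5a) with $h$, and the equation for $h$ with $p^1$, gives
$$\int_{\Omega_1}h^2=\int_\Gamma P/m=\int_\Gamma\operatorname{div}u^0=0,$$
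a contradiction. Hence $g_*\ne0$.

Formula (26), with equal primed and unprimed data, now shows that $(\dot v,\dot u,\dot p)\ne0$. This gives the lower bound $c\epsilon$. Next, (25), (10) and Lemma 11 give $\omega(t,g)\ge ct^{1/2}$ for small $t$. Taking $t=\vartheta\epsilon$ in (11) and using (18), we get
$$c\,\vartheta^{1/2}\epsilon^{1/2}\le C\|w^\epsilon-w^0\|+C\vartheta\epsilon^{1/2}D.$$
Fix $\vartheta$ small to conclude.

(ii), (iii) Data with $g\ne0$ exist for every $\alpha$. Indeed, take $h=0$ and $f=\nabla\phi$ with $0\ne\phi\in C_0^\infty(\Gamma)$. If $g$ vanished, (5) would give $p^1=0$, then $u^0=0$, and then $f=0$.

Define $\alpha\ge0$ by
$$r=\frac1m=\frac1{6(1+\theta)\mu}\Big(2+\sum_jc_j\cos n_jx_1\Big),\qquad c_j>0,\quad\sum_jc_j\le1 .$$
We require the ratios $n_{j+1}/n_j$ to be even integers, with $\sum_{i<j}c_in_i=o(c_jn_j)$ and $n_j^{-1/2}=o(c_j)$. For $t_j=\pi/n_j$ we then have, uniformly in $x$,
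$$r(x+t_je_1)-r(x)=-\frac{c_j}{3(1+\theta)\mu}\big(\cos n_jx_1+o(1)\big).$$
By (14), $g=r(G+P)$, with $G\in H^1_{\rm loc}$ and $P\in H^{1/2}$. Choose a ball $B\Subset\Gamma$ on which $g\not\equiv0$. Translation by $t_je_1$ changes $G+P$ by $O(t_j^{1/2})=o(c_j)$ in $L^2(B)$. By the Riemann–Lebesgue lemma,
$$\|(G+P)\cos n_jx_1\|^2_{L^2(B)}\to\tfrac12\|G+P\|^2_{L^2(B)}>0 .$$
Hence $\omega(t_j,g)\ge c\,c_j$ for large $j$, and (9) gives $\mathcal E_{t_j}\ge c\,c_j$.

For (iii), take $c_j=2^{-j}$ and let $n_j$ grow so fast that also $\eta(t_j)\le4^{-j}$. For (ii), take $c_j=n_j^{-\lambda}$ with $n_j$ growing rapidly; this lacunary series belongs to $C^{0,\lambda}$. When $\theta=0$ we have $\mathcal D(M)=|M|^2$, so (11) gives $\|e_\epsilon\|_{\mathcal H}\ge c\,\omega(\epsilon,g)$. For equal data the right side of (12) is $-\|e_\epsilon\|^2_{\mathcal H}+O(\epsilon)$, which proves the last claim in (ii). ∎

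The choice of stress law already affects the limit. In the flat case, (6) reads $p^1-p^2=(\alpha+(1+\theta)\mu)\,v^0\cdot n$ on $\Gamma$. For the symmetric stress, the coefficient $\alpha+\mu$ of [14] thus becomes $\alpha+2\mu$.

We have assumed a smooth surface, a lateral wall along its normals, and an aperture bounded away from zero. The $C^2$ geometry with vertical walls of [13], and fractures that close at the tip, are not covered.
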